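\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zn}{\mathbb{Z}_n^2}
\newcommand{\Tn}{\mathbb{T}_n}
\newcommand{\tcov}{\tau_{\mathrm{cov}}^n}

\begin{document}

\title{A short proof for the second order term\\ of the planar cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe [J. Theoret. Probab. 34:1689--1747, 2021] proved that simple random walk covers the two-dimensional torus of side $n$ in
$\frac{2}{\pi}n^2\log n\,\{2\log n-\log\log n+O((\log\log n)^c)\}$
steps with high probability, for some $c<1$. We give a short, self-contained proof, valid for every $c>3/4$. Excursions are counted between level sets of the potential kernel on the cable graph. The counts are then exact Galton--Watson processes, with exactly independent branching in disjoint annuli. Only straight barriers are needed, and they are handled by an explicit martingale.
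\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S=(S_i)_{i\ge0}$ be the discrete-time simple random walk (SRW) on $\Zn=(\mathbb{Z}/n\mathbb{Z})^2$, started at the origin $o$. This paper concerns its cover time
\[
\tcov:=\min\{k\ge0:\{S_0,\dots,S_k\}=\Zn\}.
\]
The first order, $\tcov\sim\frac4\pi n^2(\log n)^2$, is due to Dembo, Peres, Rosen, and Zeitouni \cite{DPRZ}, and Ding \cite{Di} bounded the size of the correction. Belius and Kistler \cite{BK} identified the correction for Brownian motion on the continuous torus, and Abe \cite{Abe} did so for the SRW. Finer results have followed. They include tightness on the sphere \cite{BRZ2}, tightness and a limit law for wired planar domains \cite{LS1,LS2}, and, in two recent preprints, limit laws on the continuous torus \cite{DRZ} and on $\Zn$ \cite{Zhou}. The last of these implies Abe's theorem, but its proof is long and draws on the extremal theory of the Gaussian free field.

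Our purpose is to give a short proof of Abe's theorem. It is stated in \cite[Theorem 1.1]{Abe} for some $c\in(0,1)$, and we obtain it in the following form.

\begin{theorem}\label{thm:main}
For every $c\in(3/4,1)$, with probability tending to $1$ as $n\to\infty$,
\[
\left|\frac{\tcov}{\frac2\pi n^2\log n}-(2\log n-\log\log n)\right|\le(\log\log n)^c.
\]
\end{theorem}

\begin{rem}
As in \cite{BK,Abe}, we count excursions across concentric annuli and apply a moment method truncated by a barrier, an idea that goes back to Bramson \cite{Br}. Four changes account for the shorter proof.
\begin{enumerate}
\item Lattice circles are replaced by level sets of the potential kernel on the cable graph. Every inward or outward move is then a fair coin toss, and tosses in disjoint annuli are independent. This removes the transfer lemma and the decoupling estimates of \cite{Abe}.
\item In the two-point estimate we assume, by symmetry, that the second point has at least as many excursions as the first at the scale where they separate. A straight barrier then suffices, and one computation treats all intermediate distances.
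\item For a straight barrier, the conditional probability of early extinction is a martingale from which the required bounds follow. The barrier estimates of \cite{BK,BRZ1}, and the Bessel processes behind them, are not used.
\item One supermartingale compares excursion counts with time at all scales. It yields both the conversion to real time and the barrier for the upper bound.
\end{enumerate}
Apart from basic martingale theory, we quote three facts: It\^o's formula on a metric graph, the expansion of the potential kernel, and the $O(n^2)$ mixing time of the torus. The argument does not give tightness.
\end{rem}

\begin{rem}
Several devices are borrowed. From \cite{BK,Abe} we take the comparison of nearby centers through a net, and the choice of a largest annulus of radius $o(n)$ in the second moment. The decomposition according to the first excursion that hits a point, used for Lemma \ref{lem:barrier}(ii), is from \cite[Section 4]{Abe}, which also contains an approximate form of Lemma \ref{lem:indep}. That lemma is an elementary instance of Knight's theorem on orthogonal martingales \cite{Kn}. The branching structure of upcrossings goes back to Harris \cite{Ha}. Passing to the cable graph to obtain exact statements is familiar from Lupu \cite{Lu} and, for cover times, from Zhai \cite{Zhai}.
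\end{rem}

Section \ref{sec:counts} sets up the excursion counts and states three tools: a comparison with time, an independence lemma, and barrier estimates. Sections \ref{sec:upper} and \ref{sec:lower} deduce the upper and the lower bound. The three tools are proved in Sections \ref{sec:time}, \ref{sec:indep}, and \ref{sec:barrier}.

We always take $n$ large, and ``whp'' means with probability tending to $1$ as $n\to\infty$. The letter $C$ stands for an absolute positive constant that may differ between occurrences, while $C_0,C_1,\dots$ are fixed. We write $d$ for the Euclidean distance on $\mathbb{R}^2/n\mathbb{Z}^2$ and $\Delta f(v):=\frac14\sum_{v'\sim v}(f(v')-f(v))$. Fix $\gamma\in(3/4,c)$ and put
\begin{gather*}
\Lambda:=\log n,\qquad \theta:=\sqrt2\left(\Lambda-\tfrac14\log\Lambda\right),\qquad s:=(\log\Lambda)^\gamma,\\
R:=\lceil12\sqrt{\log\Lambda}\,\rceil,\qquad K:=R^3.
\end{gather*}

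\section{Excursion counts}\label{sec:counts}

The cable graph $\Tn\subset\mathbb{R}^2/n\mathbb{Z}^2$ is the union of the unit segments joining neighbors in $\Zn$. Let $X$ be Brownian motion on $\Tn$, started at $o$ and run with variance $\frac2\pi n^2$ per unit time. Its successive visits to vertices, with immediate repetitions ignored, form the SRW $S$. The durations of the steps are i.i.d., each distributed as $\pi/(2n^2)$ times the exit time of a standard Brownian motion from $(-1,1)$. Let $\mathcal{C}_n$ be the first time by which $X$ has visited every vertex.

\begin{prop}\label{prop:cable}
Whp, $\theta-s\le\sqrt{\mathcal{C}_n}\le\theta+3s$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:cable}]
Whp, $\mathcal{C}_n=\Lambda(2\Lambda-\log\Lambda+O(s))$. Put $k_\pm:=\lfloor\frac2\pi n^2\Lambda(2\Lambda-\log\Lambda\pm(\log\Lambda)^c)\rfloor$. By Chebyshev's inequality, step number $k_\pm$ ends whp within one time unit of $\Lambda(2\Lambda-\log\Lambda\pm(\log\Lambda)^c)$. Since step number $\tcov$ ends at time $\mathcal{C}_n$ and $\gamma<c$, we get $k_-<\tcov<k_+$ whp.
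\end{proof}

We use It\^o's formula for $X$ in the following form \cite{FS}. For each vertex $v$ there is a continuous nondecreasing process $\ell^v$, growing only when $X=v$, such that
\begin{equation}\label{eq:ito}
M^f_t:=f(X_t)-\frac{n^2}{\pi}\int_0^tf''(X_u)\,du-\sum_{v\in\Zn}\partial f(v)\,\ell^v_t
\end{equation}
is a continuous martingale whenever $f$ is continuous on $\Tn$ and $C^2$ on each closed edge. Here $\partial f(v)$ is the average of the four outgoing derivatives at $v$. It equals $\Delta f(v)$ if $f$ is linear on edges.

The potential kernel $\mathfrak{a}$ of $\mathbb{Z}^2$ is invariant under the lattice symmetries fixing $0$, vanishes at $0$, and is positive elsewhere. It satisfies $\Delta\mathfrak{a}=1_{\{0\}}$ and
\begin{equation}\label{eq:kernel}
\tfrac\pi2\,\mathfrak{a}(z)=\log|z|+\kappa+O(|z|^{-2})
\end{equation}
with a constant $\kappa>0$; see \cite[Section 4.4]{LL}. For vertices $x,z$ set $h_x(z):=\frac\pi2\mathfrak{a}(z-x)$, with $z-x$ represented in $(-n/2,n/2]^2$, and extend $h_x$ linearly along edges. Then $h_x(y)=h_y(x)$ for vertices $x,y$, and
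\begin{equation}\label{eq:dist}
e^{h_x(z)}=e^\kappa d(x,z)+O(1),\qquad z\in\Tn.
\end{equation}
In particular, on $\{h_x\le\Lambda-3\}$ we have $d(x,\cdot)<n/8$ and $\Delta h_x=\frac\pi21_{\{x\}}$.

An upcrossing of $[\alpha,\beta]$ by $h_x(X)$ begins the first time that $h_x(X)\le\alpha$ after the previous upcrossing, if any, and ends when $h_x(X)$ next reaches $\beta$. Let $N^x_j(t)$ be the number of upcrossings of $[j,j+1]$ completed by time $t$.

\begin{prop}\label{prop:time}
Let $t=t_n\in[1,3\Lambda^2]$ be deterministic. Whp, for all $x\in\Zn$ and all integers $1\le j\le\Lambda-5$,
\[
\left|\sqrt{N^x_j(t)}-\sqrt t\right|\le\sqrt{2(\Lambda-j)^2+C(\Lambda-j)\log\Lambda}.
\]
\end{prop}

The proof is in Section \ref{sec:time}. From now on $L$ is an integer with $\Lambda/2\le L\le\Lambda-5$, and the centers $x$ belong to
\[
V:=\{x\in\Zn:d(o,x)\ge n/8\},
\]
so that $h_x(X_0)>L+1$. Record the successive visits of $h_x(X)$ to $\{0,\dots,L+1\}$, ignoring immediate repetitions. For $1\le j\le L$, an \emph{$(x,j)$-trial} is a time interval $[\sigma,\sigma')$ from a recorded visit to $j$ until the next recorded visit. During such a trial, $X$ lies in the annulus
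\[
U_{x,j}:=\{z\in\Tn:j-1<h_x(z)<j+1\}.
\]
Define $\xi^{x,j}_k\in\{-1,1\}$ by saying that the $k$-th $(x,j)$-trial ends at level $j+\xi^{x,j}_k$.

\begin{lem}[Independence]\label{lem:indep}
Let $I\subset V\times\{1,\dots,L\}$. Suppose that $U_{x,j}\cap U_{y,l}=\emptyset$ whenever $(x,j),(y,l)\in I$ and $x\ne y$. Then the signs $\xi^{x,j}_k$, $(x,j)\in I$, $k\ge1$, are independent and uniform.
\end{lem}

The proof is in Section \ref{sec:indep}. Let $\Phi^{x,j}(m)$ be the number of $-1$'s before the $m$-th $+1$ in the sequence $\xi^{x,j}$, with $\Phi^{x,j}(0)=0$. Define $T^{x,j,m}=(T_j,T_{j-1},\dots,T_0)$ by
\[
T_j:=m,\qquad T_{i-1}:=\Phi^{x,i}(T_i),\quad 1\le i\le j.
\]
Note that the index decreases, and that $T_j,\dots,T_i$ depend only on the sequences $\xi^{x,l}$ with $i<l\le j$. By Lemma \ref{lem:indep} for a single center, $T^{x,j,m}$ lists the total generation sizes of the first $m$ trees in a sequence of independent Galton--Watson trees with offspring law $(2^{-k-1})_{k\ge0}$. We denote its law and expectation by $P_{j,m}$ and $E_{j,m}$. Iterating the generating function $1/(2-z)$ gives
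\begin{equation}\label{eq:ext}
P_{j,m}[T_r=0]=\left(\frac{j-r}{j-r+1}\right)^m,\qquad 0\le r\le j.
\end{equation}

Let $D^x_m$ be the time at which the $m$-th upcrossing of $[L,L+1]$ by $h_x(X)$ ends. By that time each interval $[j-1,j]$ with $1\le j\le L$ has been crossed equally often in the two directions, and the last $(x,j)$-trial, if any, has ended upwards. Hence $N^x_{j-1}(D^x_m)=\Phi^{x,j}(N^x_j(D^x_m))$, that is,
\begin{equation}\label{eq:path}
N^x_j(D^x_m)=T^{x,L,m}_j,\qquad 0\le j\le L.
\end{equation}
In particular, $x$ is unvisited at time $D^x_m$ if and only if $T^{x,L,m}_0=0$.

We measure the height of $T$ above the barrier $\mu i^2$, which is a straight line for $\sqrt{T_i}$, by
\[
W_i:=\frac{T_i}{i}-\mu i\quad(i\ge1),\qquad\text{where }\mu:=2-\frac{\log L}{L}.
\]
Since $(\log j)/j$ decreases for $j\ge3$,
\begin{equation}\label{eq:mu}
j^{-1}e^{-\mu j}\le e^{-2j},\qquad 3\le j\le L,
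\end{equation}
with equality at $j=L$. Put $m_L:=\lceil\mu L^2+L\rceil$. Then $T_L=m_L$ gives $1\le W_L\le2$, and
\begin{equation}\label{eq:mL}
\sqrt{m_L}=\sqrt\mu\,L+O(1)=\theta-\sqrt2(\Lambda-L)+O(1).
\end{equation}
For a process started at level $L$, define the events
\begin{align*}
B_i&:=\{W_l\ge-2\text{ for }i\le l\le L\},\\
A&:=B_1\cap\{T_0=0\}\cap\{W_{l-1}\ge(1-R/l)W_l-2R\text{ for }R\le l\le L\}.
\end{align*}
Finally, let $G^x_j(w)$ be the event that, for some $m$, the process $T^{x,j,m}$ satisfies
\[
W_j\ge w,\qquad W_l\ge-K\text{ for }1\le l\le j,\qquad T_0=0.
\]
This event depends only on the sequences $\xi^{x,l}$ with $l\le j$.

\begin{lem}[Barrier estimates]\label{lem:barrier}
The following hold uniformly in $L$.
\begin{itemize}
\item[(i)] $P_{L,m_L}[A]\ge C^{-1}e^{-2L}$.
\item[(ii)] $P[G^x_j(w)]\le CK^2j^{-1}e^{-\mu j-0.9w}$ for $x\in V$, $R\le j\le L$, and $w\ge-2$.
\item[(iii)] $\displaystyle\sum_{i=R}^Li^{-1}e^{-\mu i}\,E_{L,m_L}\big[e^{-3W_i/2};B_i\big]\le CK^2e^{-2L}$.
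\end{itemize}
\end{lem}

The proof is in Section \ref{sec:barrier}.

\section{Upper bound of the cover time}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:cable}]
Take $L:=\lfloor\Lambda\rfloor-5$, $t_1:=(\theta+s)^2$, and $t_2:=(\theta+2s)^2$. By Proposition \ref{prop:time}, whp, for all $x$ and all $1\le j\le L$,
\begin{gather}
\sqrt{N^x_L(t_1)}=\theta+s+O(R),\qquad\sqrt{N^x_L(t_2)}=\theta+2s+O(R),\label{eq:top}\\
\sqrt{N^x_j(t_1)}\ge\theta-\sqrt2(\Lambda-j)-C\log\Lambda\ge\sqrt2\,j-C\log\Lambda.\label{eq:below}
\end{gather}
Suppose that these bounds hold and that $x\in V$ is unvisited at time $t_2$. Put $m:=N^x_L(t_2)$ and $T:=T^{x,L,m}$. Since $R=o(s)$, (\ref{eq:top}) gives $t_1<D^x_m\le t_2$. By (\ref{eq:path}) and (\ref{eq:below}), $T_0=0$ and
\[
T_j\ge N^x_j(t_1)\ge2j^2-Cj\log\Lambda,\qquad 1\le j\le L.
\]
Thus $W_j\ge-C\log\Lambda\ge-K$ for all $j$. Moreover, $W_L\ge2\sqrt\mu(\sqrt m-\sqrt\mu L)\ge s$ by (\ref{eq:mL}) and (\ref{eq:top}). So $G^x_L(s)$ occurs. By Lemma \ref{lem:barrier}(ii) and (\ref{eq:mu}),
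\[
\sum_{x\in V}P[G^x_L(s)]\le CK^2n^2e^{-2L-0.9s}\le CK^2e^{-0.9s}\to0.
\]
Hence $V$ is covered by time $t_2$ whp.

Let $\sigma$ be the first time that $X$ is at a vertex at distance at least $n/4$ from $o$. This takes $O(n^2)$ steps on average, so $E[\sigma]\le C$. Every vertex outside $V$ is at distance at least $n/8$ from $X_\sigma$. By the strong Markov property and translation invariance, these vertices are whp all visited by time $\sigma+t_2$, which is whp at most $(\theta+3s)^2$.
\end{proof}

\section{Lower bound of the cover time}\label{sec:lower}

In this section $L:=\lfloor\Lambda\rfloor-51R$. For $x\in V$, let $W^x_l$, $B_i(x)$, and $A(x)$ be the heights and events of Section \ref{sec:counts} for the process $T^{x,L,m_L}$. The probability $p:=P[A(x)]$ does not depend on $x$. We apply the second moment method to
\[
Z:=\sum_{x\in V}1_{A(x)}.
\]
By (\ref{eq:dist}) and the triangle inequality, for vertices $x,y$ and $j\ge R$,
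\begin{align}
h_x(y)\ge j+2&\ \Longrightarrow\ \{h_y<j+1\}\cap\{h_x<j+1\}=\emptyset,\label{eq:disjoint}\\
h_x(y)<j+3&\ \Longrightarrow\ \{h_y<j+1\}\subset\{h_x<j+4\}.\label{eq:inside}
\end{align}
By (\ref{eq:disjoint}) and Lemma \ref{lem:indep}, $A(x)$ and $A(y)$ are independent if $h_x(y)\ge L+2$. The next lemma treats all other pairs.

\begin{lem}\label{lem:pairs}
For every $x\in V$,
\[
\sum_{y\in V:\,h_x(y)<L+2}P[A(x)\cap A(y)]\le Ce^{100R}p.
\]
\end{lem}

\begin{proof}
At most $Ce^{100R}$ vertices $y$ have $h_x(y)<50R+2$, and each contributes at most $p$. For any other $y$ in the sum, set
\[
j:=\min\{\lfloor h_x(y)\rfloor-2,\,L-4\},\qquad i:=j+4.
\]
These levels are symmetric in $x$ and $y$. We have $j\ge50R$, and each value of $j$ arises from at most $Ce^{2j}$ vertices $y$.

We claim that $(W^x_l)_{i\le l\le L}$, $(\xi^{x,l})_{l\le j}$, and $(\xi^{y,l})_{l\le j}$ are independent. Indeed, by (\ref{eq:disjoint}), the annuli $U_{y,l}$ with $l\le j$ miss the annuli $U_{x,l'}$ with $l'\le j$. They also miss those with $i<l'\le L$: there are none if $i=L$, and (\ref{eq:inside}) applies if $i<L$. The claim follows from Lemma \ref{lem:indep}.

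On $A(x)$ we have $W^x_{l-1}+2\ge0.98(W^x_l+2)-2R$ for $j<l\le i$. Since $0.98^4>0.9$, four applications give
\[
W^x_j\ge w:=\max\{0.9W^x_i-9R,\,-2\}.
\]
Consequently,
\[
A(x)\cap A(y)\cap\{W^y_j\ge W^x_j\}\subset B_i(x)\cap G^x_j(w)\cap G^y_j(w).
\]
Condition on $(W^x_l)_{i\le l\le L}$, which determines $B_i(x)$ and $w$, and apply Lemma \ref{lem:barrier}(ii) to the two remaining events. The case $W^y_j\le W^x_j$ is the same with $x$ and $y$ exchanged. We obtain
\begin{align*}
P[A(x)\cap A(y)]&\le CK^4\big(j^{-1}e^{-\mu j}\big)^2E\big[e^{-1.8w};B_i(x)\big]\\
&\le CK^4e^{17R}\,e^{-2j}\,i^{-1}e^{-\mu i}\,E_{L,m_L}\big[e^{-3W_i/2};B_i\big].
\end{align*}
In the second line we used (\ref{eq:mu}) for one factor $j^{-1}e^{-\mu j}$, and the bound $e^{-1.62W_i}\le Ce^{-3W_i/2}$ on $B_i$. By Lemma \ref{lem:barrier}(iii), the sum over $y$ is at most $CK^6e^{17R}e^{-2L}$. By Lemma \ref{lem:barrier}(i), this is at most $e^{18R}p$.
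\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:cable}]
Lemma \ref{lem:barrier}(i) gives $E[Z]=|V|p\ge C^{-1}e^{102R}$, and Lemma \ref{lem:pairs} gives $\operatorname{Var}Z\le Ce^{100R}E[Z]$. By Chebyshev's inequality, $P[Z=0]\le Ce^{-2R}$. So whp some $x\in V$ is unvisited at time $D^x_{m_L}$.

Let $t:=(\theta-s)^2$. Since $\Lambda-L=O(R)$ and $\gamma>3/4$, Proposition \ref{prop:time} and (\ref{eq:mL}) show that whp, for all $x$,
\[
\sqrt{N^x_L(t)}\le\theta-s+C(\log\Lambda)^{3/4}<\sqrt{m_L}.
\]
This means that $D^x_{m_L}>t$ for all $x\in V$. Hence $\mathcal{C}_n>t$ whp.
\end{proof}

\appendix

\section{Excursion counts and time}\label{sec:time}

Here we prove Proposition \ref{prop:time}. Let $g_x$ be the function on $\Zn$ with
\[
\Delta g_x=\tfrac\pi2\big(1_{\{x\}}-n^{-2}\big),\qquad g_x(x)=0.
\]
It exists because the right side has sum zero. Extend it to each edge, parametrized by $u\in[0,1]$, as the linear interpolation plus $\frac{\pi}{2n^2}u(1-u)$. Then $g_x''=-\pi/n^2$ and $\partial g_x=\frac\pi21_{\{x\}}$, so (\ref{eq:ito}) reads
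\begin{equation}\label{eq:Mg}
M^{g_x}_t=g_x(X_t)+t-\tfrac\pi2\ell^x_t.
\end{equation}
The following estimate is standard.

\begin{lem}\label{lem:green}
There is a constant $C_0$ such that $|g_x-h_x|\le C_0$ on $\Tn$.
\end{lem}

\begin{proof}
It suffices to consider $x=o$ and vertices $z\in(-n/2,n/2]^2$. Fix a smooth function $\chi$ on $\mathbb{R}^2$ equal to $1$ on $\{|u|\le1/4\}$ and to $0$ on $\{|u|\ge1/3\}$. Put $\widetilde h(z):=\chi(z/n)(h_o(z)-\Lambda)$. By (\ref{eq:kernel}), $h_o-\widetilde h=\Lambda+O(1)$, and
\[
\widetilde h(z)=\chi(z/n)(\log|z/n|+\kappa)+O(n^{-2}),\qquad|z|\ge n/6.
\]
Hence $\Delta\widetilde h=\frac\pi21_{\{o\}}+O(n^{-2})$ on $\Zn$, and $f:=g_o-\widetilde h$ satisfies $|\Delta f|\le Cn^{-2}$.

Let $\Pi:=\mathrm{Id}+\Delta/2$ be the kernel of the lazy walk. For some $k\le Cn^2$, each row of $\Pi^k$ is within $1/4$ of the uniform law in total variation \cite[Section 5.3]{LPW}. Writing $\operatorname{osc}f=\max f-\min f$, we get $\operatorname{osc}\Pi^kf\le\frac12\operatorname{osc}f$. Also $|\Pi^kf-f|\le k\max|\Delta f|\le C$. Thus $\operatorname{osc}f\le C$, and so $\operatorname{osc}(g_o-h_o)\le C$. Finally, $g_o-h_o$ vanishes at $o$.
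\end{proof}

\begin{lem}\label{lem:annulus}
There is a constant $C_1$ with the following property. Let $x\in\Zn$, $0<\alpha<\beta\le\Lambda-3$, and $k\ge\Lambda-\alpha+C_1$. Let $J_t$ be $\beta-\alpha$ times the number of upcrossings of $[\alpha,\beta]$ completed by $h_x(X)$ by time $t$. Then, for $t\ge1$ and $u>0$,
\[
P\big[|\sqrt{J_t}-\sqrt t|\ge u+1\big]\le(\sqrt t+1+u)\,e^{-u^2/k}.
\]
\end{lem}

\begin{proof}
Let $\iota_t$ be the right-continuous indicator that an upcrossing is in progress, and set
\[
F_t:=C_0+g_x(X_t)-\iota_th_x(X_t)-(1-\iota_t)\alpha.
\]
When $\iota_t=0$ we have $\alpha<h_x(X_t)\le\Lambda+C$. So $0\le F\le k$ by Lemma \ref{lem:green}, if $C_1$ is large. The process $F$ is continuous when an upcrossing begins and jumps by $\beta-\alpha$ when one ends. The local time $\ell^x$ grows only during upcrossings, and during them $h_x(X)\le\Lambda-3$. By (\ref{eq:ito}) and (\ref{eq:Mg}), the local times cancel:
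\[
d(F_t+t-J_t)=dM^{g_x}_t-\iota_t\,dM^{h_x}_t.
\]

Let $(H_t,I_t,I'_t)$ be either $(F_t,t,J_t)$ or $(k-F_t,J_t,t)$. In both cases $0\le H\le k$, the processes $I,I'$ are nondecreasing and start from $0$, and $M:=H+I-I'$ is a continuous martingale. For $\lambda>0$, put
\[
\Psi:=(\lambda+H)\exp\left(\frac{I}{\lambda+k}-\frac{I'}{\lambda}\right).
\]
Between jumps,
\[
d\Psi=\frac{\Psi}{\lambda+H}\left(dM-\frac{k-H}{\lambda+k}\,dI-\frac H\lambda\,dI'\right).
\]
A jump of size $\delta$ in $I$ or in $I'$ multiplies $\Psi$ by
\[
\Big(1-\frac{\delta}{\lambda+H_{t-}}\Big)e^{\delta/(\lambda+k)}\le1\quad\text{or}\quad\Big(1+\frac{\delta}{\lambda+H_{t-}}\Big)e^{-\delta/\lambda}\le1,
\]
respectively. So $\Psi$ is a positive local supermartingale, and $E[\Psi_t]\le\lambda+k$. For $a>b>0$, Markov's inequality with $\lambda=kb/(a-b)$ gives
\[
P[I_t\ge a^2,\ I'_t\le b^2]\le\frac{\lambda+k}{\lambda}\exp\left(\frac{b^2}{\lambda}-\frac{a^2}{\lambda+k}\right)=\frac ab\,e^{-(a-b)^2/k}.
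\]
For the upper tail of $J_t$, take $(a,b)=(\sqrt t+u,\sqrt t)$. For the lower tail, take $(a,b)=(\sqrt t,\sqrt t-u)$; here we may assume $b\ge1$, since otherwise the event $\{\sqrt{J_t}\le\sqrt t-u-1\}$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:time}]
Put $\varepsilon:=1/\Lambda$. By (\ref{eq:dist}), $|e^{h_x}-e^{h_y}|\le Cd(x,y)$ on $\Tn$ for any two vertices $x,y$. Hence, for each $j$, there is a set $\mathcal{N}_j$ of at most $C\Lambda^2e^{2(\Lambda-j)}$ vertices such that every vertex $x$ has some $y\in\mathcal{N}_j$ with
\[
|e^{h_x}-e^{h_y}|\le\varepsilon e^j/2\quad\text{on }\Tn.
\]
(Take a grid with mesh a small multiple of $\varepsilon e^j$, or all of $\Zn$ if that mesh is below $1$.) Then every upcrossing of $[j-\varepsilon,j+1+\varepsilon]$ by $h_y(X)$ contains a passage of $h_x(X)$ from $j$ to $j+1$. Every such passage contains a passage of $h_y(X)$ from $j+\varepsilon$ to $j+1-\varepsilon$. So $N^x_j(t)$ lies between the upcrossing counts of $h_y(X)$ for $[j-\varepsilon,j+1+\varepsilon]$ and for $[j+\varepsilon,j+1-\varepsilon]$.

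Apply Lemma \ref{lem:annulus} to these two intervals, for all $j$ and $y\in\mathcal{N}_j$, with
\[
k:=\Lambda-j+C_1+1,\qquad u:=\sqrt{2k^2+5k\log\Lambda}.
\]
The total probability of failure is at most
\[
\sum_jC\Lambda^2e^{2(\Lambda-j)}\cdot C\Lambda\,e^{-2k}\Lambda^{-5}\le C/\Lambda.
\]
The intervals have length $1\pm2\varepsilon$, and $\sqrt t+u=O(\Lambda)$. So off the failure event, $|\sqrt{N^x_j(t)}-\sqrt t|\le u+C$ for all $x$ and $j$. This implies the stated bound.
\end{proof}

\section{Proof of Lemma \ref{lem:indep}}\label{sec:indep}

By recurrence, for every $(x,j)$ there are infinitely many $(x,j)$-trials, and their endpoints are finite stopping times. To such a trial $[\sigma,\sigma')$ attach the process
\[
h_x(X_{t\wedge\sigma'})-h_x(X_{t\wedge\sigma}),\qquad t\ge0.
\]
Since $\Delta h_x=0$ at the vertices of $U_{x,j}$, (\ref{eq:ito}) shows that this is a continuous martingale. It is bounded by $1$, starts at $0$, moves only during the trial, and ends at the sign of the trial.

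Distinct trials with labels in $I$ occupy disjoint time intervals. For equal centers this holds by construction, and for different centers it holds because the annuli are disjoint. The attached martingales therefore have zero covariations. By It\^o's formula, any nonempty finite product of distinct ones is a bounded martingale starting at $0$. Hence every nonempty finite product of distinct signs has mean zero. This property characterizes independent uniform signs. \qed

\section{Barrier estimates}\label{sec:barrier}

Here we prove Lemma \ref{lem:barrier}. Let $Q=Q_{j,m}:=P_{j,m}[\,\cdot\mid T_0=0]$, and write $Q[\,\cdot\,]$ also for expectation. Martingales and stopping times refer to decreasing levels. By (\ref{eq:ext}),
\begin{equation}\label{eq:ext0}
P_{j,m}[T_0=0]=(1+1/j)^{-m},\qquad P_{L,m_L}[T_0=0]=Le^{-2L+O(1)}.
\end{equation}
The conditioning weights each individual at level $i-1$ by $(i-1)/i$. So under $Q$ the process is Markov, and given $T_i$, the variable $T_{i-1}$ is a sum of $T_i$ independent geometric variables on $\{0,1,\dots\}$ with mean $\frac{i-1}{i+1}$.

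We need two consequences. The first is that, for $b\ge4$ and $i\ge2$, on the event $\{T_i\ge i^2/2\}$,
\begin{equation}\label{eq:drop}
Q\big[W_{i-1}<(1-b/i)W_i-2b\mid T_i\big]\le e^{-b^2/48}.
\end{equation}
Indeed, since $W_{i-1}\ge T_{i-1}/i-\mu i$ and $\mu\le2$, this event forces $T_{i-1}<(1-b/i)T_i$. Each geometric summand $\zeta$ has mean at least $1-2/i$ and second moment at most $3$, so $Q[e^{-\lambda\zeta}]\le\exp(-\lambda(1-2/i)+3\lambda^2/2)$ for $\lambda>0$. Chernoff's inequality bounds the probability by $\exp(-(b-2)^2T_i/(6i^2))$, which gives (\ref{eq:drop}).

The second is an explicit martingale. For an integer $1\le r<j$, (\ref{eq:ext}) gives
\[
Y_i:=e^{\mu r}Q[T_r=0\mid T_i]=e^{\mu r}\left(1-\frac{r}{i(i-r+1)}\right)^{T_i},\qquad r\le i\le j.
\]
This is a $Q$-martingale with values in $[0,e^{2r}]$. For $i>r$, the reciprocal of the bracket is $1+\frac{r}{(i+1)(i-r)}$. Using $1+u\le e^u$ and $T_i=i(\mu i+W_i)$, we get
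\begin{equation}\label{eq:Y}
\exp\left(-r\,\frac{W_i+\mu r}{i-r}\right)\le Y_i\le\exp\left(-r\,\frac{W_i+\mu(r-1)}{i-r+1}\right),
\end{equation}
where the lower bound holds for $i>r$ and the upper bound for $i\ge r$.

\begin{proof}[Proof of Lemma \ref{lem:barrier}(i)]
Take $Q=Q_{L,m_L}$ and $r=1$. We always have $W_1\ge-2$, and for $i\ge2$ the inequality $W_i<-2$ implies $Y_i\ge1$ by (\ref{eq:Y}). So the maximal inequality gives
\[
Q[B_1^c]\le Y_L\le e^{-W_L/L}\le e^{-1/L}.
\]
If $W_i\ge-2$ and $i\ge R$, then $T_i\ge i^2/2$. By (\ref{eq:drop}) with $b=R$, and since $e^{-R^2/48}\le\Lambda^{-3}$,
\[
Q[A]\ge1-e^{-1/L}-L\Lambda^{-3}\ge\frac1{2L}.
\]
Now multiply by $P_{L,m_L}[T_0=0]$ and use (\ref{eq:ext0}).
\end{proof}

Parts (ii) and (iii) both come from the next bound. Let $\nu$ be the largest level $i\ge1$ with $W_i<-K$, and put $\nu:=1$ if there is none.

\begin{lem}\label{lem:nu}
Let $1\le j\le L$, and let $m$ satisfy $v:=m/j-\mu j\ge-2$. Then
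\[
Q_{j,m}[1/\nu]\le CK^2(v+3)/j.
\]
\end{lem}

\begin{proof}
Take $r:=2K+2$. We may assume $j>2r$, since $1/\nu\le1$. Stop the martingale $Y$ at $\sigma:=\max\{\nu,r\}$. If $W_\sigma\ge-2K$, then $W_\sigma+\mu(r-1)\ge1$, and (\ref{eq:Y}) gives
\[
Y_\sigma\le e^{-r/\sigma}\le e^{-1/\nu}\le1-\frac1{2\nu}.
\]
In all cases, therefore, $1/\nu\le2(1-Y_\sigma)+2e^{2r}1_{\{W_\sigma<-2K\}}$. By optional stopping and (\ref{eq:Y}),
\[
Q[1-Y_\sigma]=1-Y_j\le\frac{r(v+\mu r)}{j-r}\le\frac{CK^2(v+3)}{j}.
\]
If $W_\sigma<-2K$, then at the level $i=\sigma+1\in(r,j]$ we have $W_i\ge-K$, hence $T_i\ge i^2/2$, while $W_{i-1}<-2K$. By (\ref{eq:drop}) with $b=K/2$, this has probability at most $Le^{-K^2/192}$. Finally, $e^{2r}Le^{-K^2/192}\le1/L\le1/j$ for large $n$, because $K^2\ge(\log\Lambda)^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}(ii)]
The process $T^{x,j,m}$ is nondecreasing in $m$. So if $G^x_j(w)$ occurs, then its defining conditions hold for the largest $m$ with $T^{x,j,m}_0=0$. For that $m$, tree number $m+1$ reaches level $0$. For fixed $m$, this last event has probability $1/(j+1)$ and is independent of the first $m$ trees. Hence
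\[
P[G^x_j(w)]\le\frac1{j+1}\sum_{m\ge j(\mu j+w)}(1+1/j)^{-m}\,Q_{j,m}[\nu=1].
\]
Write $m=j(\mu j+v)$. Since $j\ge R$ and $v\ge-2$,
\[
(1+1/j)^{-m}\le e^{-m/(j+1)}\le Ce^{-\mu j-0.95v}.
\]
By Lemma \ref{lem:nu}, the $m$-th summand is at most $CK^2j^{-1}e^{-\mu j-0.9v}$. The values of $v$ are at least $w$ and have spacing $1/j$, so $\sum_ve^{-0.9v}\le Cje^{-0.9w}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}(iii)]
Let $Q=Q_{L,m_L}$. By (\ref{eq:ext0}), on the $\sigma$-field of $T_L,\dots,T_i$, the density of $P_{L,m_L}$ with respect to $Q$ is
\[
P_{L,m_L}[T_0=0]\,(1+1/i)^{T_i}\le CLe^{-2L}e^{\mu i+W_i}.
\]
It therefore suffices to show that
\begin{equation}\label{eq:occupation}
\sum_{i=R}^Li^{-1}Q\big[e^{-W_i/2};B_i\big]\le CK^2/L.
\end{equation}
For $\beta\in\{1/2,1\}$, the generating function of the geometric law gives
\[
Q[e^{-\beta W_{i-1}}\mid T_i]=e^{\beta\mu(i-1)}\Big(1+\frac{i-1}{i+1}\big(1-e^{-\beta/(i-1)}\big)\Big)^{-T_i}.
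\]
The logarithm of the bracket is $\beta/i-(\beta+\beta^2)/i^2+O(i^{-3})$. So the right side equals
\[
\exp\Big(-\beta W_i+\beta^2\mu+\big(\beta+\beta^2+O(1/i)\big)\frac{W_i}{i}+O(1/i)\Big).
\]
Recall that $\mu\to2$ as $n\to\infty$. For $i\ge R$ and $W_i\ge-2$, it follows that
\[
Q[e^{-W_{i-1}/2}\mid T_i]\ge\tfrac32e^{-W_i/2},\qquad Q[e^{-W_{i-1}}\mid T_i]\le Ce^{-W_i/2}.
\]
Put $\Gamma_i:=i^{-1}\min\{e^{-W_i/2},C_2\}$, where $C_2\ge e$ is a large constant. Since $\min\{u,C_2\}\ge u-u^2/C_2$ for $u\ge0$, the last two bounds give
\[
Q[\Gamma_{i-1}-\Gamma_i\mid T_L,\dots,T_i]\ge\frac{e^{-W_i/2}}{4i}\qquad\text{on }B_i.
\]
Let $\nu'+1$ be the smallest $i\ge R$ for which $B_i$ holds; it exists because $B_L$ holds. Then $\nu'\ge\nu$, and
\[
\sum_{i=R}^L1_{B_i}(\Gamma_{i-1}-\Gamma_i)=\Gamma_{\nu'}-\Gamma_L\le C_2/\nu.
\]
Taking expectations and applying Lemma \ref{lem:nu} proves (\ref{eq:occupation}).
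\end{proof}

\end{document}
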